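\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\up}{f^{\uparrow}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\begin{document}
\title{Sink Evacuation on Trees in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dynamic flow network has supplies on its vertices, and a travel time and a capacity on each edge. The \emph{$k$-sink evacuation problem} asks for $k$ exits, and one outgoing edge at every other vertex, such that the last unit of supply leaves as early as possible. For trees with $n$ vertices the fastest known algorithm, due to Chen and Golin, takes $O(\max(k,\log n)\,kn\log^4 n)$ time, which is more than cubic when $k$ is proportional to $n$. We give a deterministic algorithm that takes $O(n\log^4 n\log^2 k)$ time for arbitrary capacities. This is faster for every $k$, and near-linear over the whole range. The method also speeds up minmax tree facility location with a general monotone cost.
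\end{abstract}

\section{Introduction}

\emph{Dynamic flow networks}, which go back to Ford and Fulkerson \cite{FF}, describe traffic that needs time to cross an edge and can enter it only at a bounded rate. They are a standard model of evacuation. If each vertex carries a single exit sign, everyone who passes through it leaves by the same edge, and the flow is called \emph{confluent}. The \emph{$k$-sink problem} is to place $k$ exits and all the signs so that the evacuation ends as early as possible. It contains the $k$-center problem, so it is NP-hard on general graphs.

On trees, Mamada, Uno, Makino and Fujishige \cite{MUMF} solved the case $k=1$ in $O(n\log^2 n)$ time. For uniform capacities $O(n\log n)$ suffices \cite{HGK}. On paths the problem is near-linear for all $k$: Bhattacharya et al.\ \cite{BGHKK} obtain $O(\min\{n\log n+k^2\log^4 n,\ n\log^3 n\})$.

The first polynomial algorithm for trees and general $k$ is that of Chen and Golin \cite{CG16}, with a stated running time of $O(nk^2\log^5 n)$. Their extended paper \cite{CG18} gives $O(\max(k,\log n)\,kn\log^4 n)$, and one logarithmic factor less for uniform capacities. To our knowledge these are the best previous bounds.

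\subsection{Our contributions}

We remove the polynomial dependence on $k$. Throughout, $\log x$ means $\max(1,\log_2x)$, and running times count arithmetic operations and comparisons. They do not depend on the magnitudes of the data.

\begin{theorem}\label{thm:main}
The $k$-sink evacuation problem on a tree can be solved deterministically in $O(n\log^4 n\log^2 k)$ time. For uniform capacities the time is $O(n\log^3 n\log^2 k)$.
\end{theorem}

Both bounds improve on \cite{CG18} by a factor of $k\max(k,\log n)/\log^2k$, which is always $\Omega(\log n)$. The same bounds hold when the sinks are given in advance, where \cite{CG18} needs $O(nk^2\log^4n)$ time for general capacities.

The earlier algorithms lose a factor of $k$ in two places, and we need a different remedy for each.
\begin{enumerate}
\item Their feasibility test calls a one-sink oracle separately for each sink that might serve a vertex. We evaluate all these sinks in one traversal, with a data structure whose operations can be undone. This gives a feasibility test in $O(n\log^3n)$ time, in place of $O(kn\log^3 n)$.
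\item Their parametric search runs full feasibility tests for each sink in turn. We instead guess the answers of such tests from small subtrees, and check the guesses at a hierarchy of scales. Every wrong guess halves a set of polynomially many possibilities, so little work is wasted.
\end{enumerate}

Our greedy rule is a rooted form of the peaking and reaching criteria of \cite{CG16}, from which we also take bulk paths and the abstract cost functions. Parametric search is due to Megiddo \cite{Meg}. The bifurcation technique of Ben Avraham et al.\ \cite{BFKKS} (see also \cite{CH}) likewise runs a sequential test ahead of its oracle, but by following several branches at once, and with polynomial overhead. Computing flows along a tree by merging small tables into large ones is the approach of \cite{MUMF}. We also use heavy paths \cite{ST}, the hull tree of Overmars and van Leeuwen \cite{OvL}, and the Li Chao tree \cite{Li}.

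\section{Formal definition of the sink evacuation problem}

The input is a tree $T=(V,E)$ with $n$ vertices and an integer $1\le k<n$. Vertex $v$ has supply $w_v\ge0$. Edge $e$ has length $\tau_e\ge0$ and capacity $c_e>0$. A \emph{plan} partitions $V$ into at most $k$ connected \emph{blocks} and chooses one vertex of each block as its \emph{sink}.

All supplies are present at time $0$, and those at a sink leave at once. The rest move towards the sink of their block. They enter each edge as fast as its capacity allows, and wait at vertices when necessary. Let $f(U,s)$ be the time at which the last flow of block $U$ reaches its sink $s$, or $0$ if no flow travels. The cost of a plan is the largest of these times. We seek a plan of minimum cost $\TT^*$.

The \emph{profile} $R(t)$ of a stream is the amount that passes at time $t$ or later. Its finishing time is $\fin R=\sup\{t:R(t)>0\}$, which is $-\infty$ if $R=0$. Profiles add when streams merge, and crossing $e$ delays a profile by $\tau_e$. If a stream with profile $R$ queues for an edge of capacity $c$, the stream entering that edge has profile
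\[
(\cp_cR)(t)=\sup_{u\le t}\bigl(R(u)-c(t-u)\bigr).
\]
Indeed, of the flow appearing at time $u$ or later, at most $c(t-u)$ enters before $t$. This is exact when $u$ is the start of the current period of waiting. For profiles $A,A'$ and $C\ge c$ we have
\begin{equation}\label{eq:absorb}
\cp_c(\cp_CA+A')=\cp_c(A+A'),
\end{equation}
because $\cp_CA\ge A$, while for $u'\le u\le t$,
\[
A(u')-C(u-u')+A'(u)-c(t-u)\le A(u')+A'(u')-c(t-u').
\]
Take $C=\max_ec_e$. By \eqref{eq:absorb} we may replace the supply of a non-sink $v$ by the \emph{ramp} $\min(w_v,\max(0,w_v-Ct))$. All profiles are then continuous, piecewise linear and nonincreasing. They are constant for small $t$ and zero for large $t$.

This is the fluid model of \cite{CG18}. With integer data it also covers the packet model of \cite{CG16}. Before the ramps are introduced, every profile is then convex between consecutive integers. Hence $R'=\cp_cR$ satisfies $R'(t+1)=\max(R(t+1),R'(t)-c)$ at integers $t$, which is the recurrence for packets. The packet cost is therefore $\max(0,\lceil f\rceil-1)$, and a plan that is optimal for $f$ is optimal for packets.

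\subsection{General problem formulation}

Write $U+v$ for $U\cup\{v\}$. Following \cite{CG16}, a cost $f(U,s)\in[0,\infty]$, defined for connected $U\ni s$, is \emph{minmax monotone} if $f(\{s\},s)=0$ and the following hold.
\begin{itemize}
\item \emph{Set monotonicity.} $f(U,s)\le f(U',s)$ whenever $U\subseteq U'$.
\item \emph{Path monotonicity.} $f(U,u)\le f(U+v,v)$ whenever $v\notin U$ is adjacent to $u\in U$.
\item \emph{Max composition.} $f(U,s)=\max_if(U_i+s,s)$, where the $U_i$ are the components of $U\setminus\{s\}$.
\end{itemize}
Evacuation time has these properties, since $\cp_c$ is monotone and $\cp_cR\ge R$. Repeated use of the first two gives:
\begin{itemize}
\item[(M)] If $U\subseteq P$ are connected, $y\in U$, $s\in P$, and the path from $y$ to $s$ meets $U$ only in $y$, then $f(U,y)\le f(P,s)$.
\end{itemize}

\section{Overview}

A threshold $\TT\in[0,\infty)$ is \emph{feasible} if some plan has cost at most $\TT$. The \emph{bounded cost problem} is to find such a plan or to answer `No'. Our algorithms access $f$ through a single operation.

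\begin{definition}[Probe]
A \emph{probe} is given by a connected set $Z$, its \emph{skeleton}, a \emph{start} $r\in Z$, and pairwise disjoint connected sets $H(z)\ni z$ for $z\in Z$. Let $U(s)$ be the union of the $H(z)$ over the path from $r$ to $s$. The probe returns the \emph{value} $f(U(s),s)$ of every $s\in Z$. Its \emph{size} is $\sum_z|H(z)|$.
\end{definition}

\begin{lemma}\label{lem:probe}
For evacuation time, a probe of size $m$ takes $O(m\log^2m)$ time. For uniform capacities it takes $O(m\log m)$ time.
\end{lemma}

The proof is in the appendix. Theorem~\ref{thm:main} follows from this lemma and the next theorem.

\begin{theorem}\label{thm:general}
Let $f$ be minmax monotone, and suppose that a probe of size $m$ takes $O(m\pi)$ time, where $\pi=\pi(n)\ge1$. Then the bounded cost problem can be solved in $O(n\pi\log n)$ time, and an optimal plan can be found in $O(n\pi\log^2n\log^2k)$ time.
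\end{theorem}

A plain oracle for $f$ also suffices, at a price. The bound in \cite{CG18} for this setting is $O(\max(k,\log n)\,k\,t_{\mathcal A}(n)\log^2n)$.

\begin{theorem}\label{thm:oracle}
Suppose that an oracle evaluates a minmax monotone $f(U,s)$ in time $t_{\mathcal A}(|U|)$, where $t_{\mathcal A}(m)/m\ge1$ is nondecreasing. Then an optimal plan can be found in $O(k\,t_{\mathcal A}(n)\log^2n\log^3k)$ time.
\end{theorem}

\section{Bounded cost $k$-sink (feasibility test)}\label{sec:bounded}

Fix $\TT$ and root the tree. Let $T_v$ be the set of descendants of $v$, including $v$, and let $v^+$ be the parent of $v$. For a connected set $U$ with top vertex $v$, put $\up(U)=f(U+v^+,v^+)$, or $\up(U)=\infty$ if $v$ is the root. By (M), $U\subseteq U'$ implies $\up(U)\le\up(U')$.

\subsection{Greedy construction}

\begin{definition}[Status]
Statuses are assigned bottom-up. Let $B(v)$ consist of $v$ and the sets $B(u)$ of its open children $u$. For $s\in T_v$, the \emph{bulk path} $\BP(v,s)$ is the union of the $B(x)$ over the path from $v$ to $s$. A sink $s\in T_v\setminus\{v\}$ \emph{reaches} $v$ if $f(\BP(v,s),s)\le\TT$. The vertex $v$ is
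\begin{itemize}[nosep]
\item \emph{served} if some sink reaches it;
\item \emph{open} if it is not served and $\up(B(v))\le\TT$;
\item a \emph{sink} otherwise.
\end{itemize}
Served vertices and sinks are \emph{closed}.
\end{definition}

Max composition and set monotonicity give, respectively:
\begin{enumerate}[label=(G\arabic*)]
\item $f(B(v),v)\le\TT$ for every $v$.
\item A sink that reaches $v$ also reaches every vertex strictly between itself and $v$. All those vertices are therefore served.
\end{enumerate}
Let $N(v)$ be the number of sinks in $T_v$. Put $\kappa(v)=2N(v)+1$ if $v$ is open, and $\kappa(v)=2N(v)$ otherwise. The values of $\kappa$ at $v$ and its children determine the status of $v$.

A \emph{partial solution} at $v$ partitions $T_v$ into connected blocks, each having a sink and cost at most $\TT$. As an exception, the \emph{top block} $P$, which contains $v$, may have no sink if $\up(P)\le\TT$. The \emph{weight} of a partial solution is twice its number of sinks, plus one if the top block has no sink.

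\begin{lemma}\label{lem:greedy}
The minimum weight of a partial solution at $v$ is $\kappa(v)$. Hence $\kappa(v)$ is nonincreasing in $\TT$, and $\TT$ is feasible if and only if the greedy rule creates at most $k$ sinks.
\end{lemma}

\begin{proof}
We first construct a solution. As its top block take $B(v)$ if $v$ is open or a sink, and $\BP(v,s)$ if a sink $s$ reaches $v$. The rest of $T_v$ consists of subtrees $T_u$ with $u$ closed, and we recurse on these. Only greedy sinks are used, so the weight is at most $\kappa(v)$.

For the converse we prove three claims by induction, for any partial solution at $v$ with top block $P$.
\begin{enumerate}[label=(\roman*)]
\item Its weight is at least $\kappa(v)$.
\item If its weight is $\kappa(v)$ and $v$ is open, then $P\supseteq B(v)$.
\item Suppose its weight is $\kappa(v)$ and $v$ is closed, so that $P$ has a sink $s'$. Let $X$ be disjoint from $T_v$, with $X+v$ connected and $f(P\cup X,s')\le\TT$. Then $f(\BP(v,s)\cup X,s)\le\TT$ for some greedy sink $s\in T_v$.
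\end{enumerate}
By (M) and set monotonicity, the solution restricts to a partial solution at each child $u$. By (i), that restriction has at least $N(u)$ sinks. Let $N_0=\sum_uN(u)$.

Suppose first that the solution has more than $N_0$ sinks. Its weight is then at least $2N_0+2\ge\kappa(v)$. Equality forces $v$ to be a greedy sink. In that case (iii) holds with $s=v$: we have $f(X+v,v)\le f(P\cup X,s')$ by (M), and we apply (G1) and max composition.

Suppose now that it has exactly $N_0$ sinks. Then $v$ is not one of them, and each restriction has exactly $N(u)$. For an open child $u$, (i) and (ii) show that the top block of the restriction has no sink and contains $B(u)$. Thus $P\supseteq B(v)$.

If $P$ has no sink, then $\up(B(v))\le\TT$, so $v$ is not a greedy sink. Hence $\kappa(v)\le2N_0+1$, which is the weight, and all three claims hold.

Otherwise the sink $s'$ of $P$ lies in $T_u$ for a child $u$. The restriction to $T_u$ has weight $2N(u)$, so $u$ is closed. Given $X$ as in (iii), apply (iii) at $u$ with the set $B(v)\cup X$. This yields a greedy sink $s\in T_u$ with $f(\BP(v,s)\cup X,s)\le\TT$. The choice $X=\emptyset$ shows that $v$ is served. So $\kappa(v)=2N_0$, which is the weight, and the claims hold.

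Finally, a partial solution remains valid when $\TT$ grows, and at the root every block must have a sink.
\end{proof}

Whenever the algorithms below declare a vertex served, they find a sink that reaches it. The construction in the proof then produces the plan in linear time.

\subsection{Subroutine: forests}

We compute the statuses by two recursive procedures. Each call $\gamma$ has a set $V(\gamma)$ of vertices as its \emph{domain}, and has \emph{size} $|\gamma|=|V(\gamma)|$. Its \emph{output} is the statuses of its domain. Calls with empty domain are omitted. The test starts with \textsc{Forest}(root). It \emph{aborts} with `No' as soon as it has declared $k+1$ sinks.

In each non-leaf vertex, a child with the largest subtree is \emph{heavy} and the other children are \emph{light}. Following heavy children downwards gives a \emph{heavy path}.

\medskip\noindent
\textsc{Forest}$(v_1,\dots,v_j)$ has as its domain the disjoint union of the $T_{v_i}$.
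\begin{enumerate}[label=F\arabic*.]
\item If $\max_i\up(T_{v_i})\le\TT$, declare the whole domain open and return.
\item Choose $m$ so that the trees before $T_{v_m}$, and those after it, each contain at most half of the domain. Call \textsc{Forest} on each of these two lists.
\item Let $x_1,\dots,x_l=v_m$ be the heavy path of $v_m$, listed from its leaf upwards. Call \textsc{Forest} on the light children of $x_1,\dots,x_l$. Then call \textsc{Path}$(1,l,0,0)$ on this path.
\end{enumerate}
By the monotonicity of $\up$, the test in F1 succeeds exactly when the domain contains no sink.

\subsection{Subroutine: heavy paths}

Let $W_i$ consist of $x_i$ and the subtrees of its light children, and put $W[a,b]=W_a\cup\dots\cup W_b$. Let $D_i$ consist of $x_i$ and the sets $B(u)$ of its open light children. Then $B(x_i)=D_i$ if $x_{i-1}$ is closed, and $B(x_i)=D_i\cup B(x_{i-1})$ otherwise. We regard $x_0$ as a closed vertex with $T_{x_0}=\emptyset$.

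\textsc{Path}$(a,b,p,d)$ has domain $W[a,b]$. It requires that $a-1\le p\le d<b$, and that
\begin{itemize}[nosep]
\item the statuses in the light subtrees and those of $x_1,\dots,x_d$ are known;
\item $x_p,\dots,x_d$ are closed;
\item no sink in $T_{x_p}$ reaches $x_{d+1}$.
\end{itemize}
By (G2), $T_{x_p}$ then has no influence on the remaining statuses. So the call needs only its domain and the vertex $x_b^+$.
\begin{enumerate}[label=P\arabic*.]
\item If $W[a,b]$ contains no sink so far and $\up(W[d+1,b])\le\TT$, declare $x_{d+1},\dots,x_b$ open and return.
\item Choose $m\in[a,b]$ so that $W[a,m-1]$ and $W[m+1,b]$ each contain at most half of the domain. If $d<m-1$, call \textsc{Path}$(a,m-1,p,d)$.
\item If $d<m$, determine the status of $x_m$. Put $e=\max(d,m)$. If $e=b$, return.
\item If $x_e$ is closed, put $q=e$. Otherwise find the least $q\in(e,b]$ with $x_q$ closed, and record the statuses of $x_{e+1},\dots,x_q$. If there is no such $q$, declare $x_{e+1},\dots,x_b$ open and return.
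\item Find the largest $d'\in[q,b]$ such that $d'=q$ or some sink in $T_{x_q}$ reaches $x_{d'}$. Declare $x_{q+1},\dots,x_{d'}$ served.
\item If $d'<b$, call \textsc{Path}$(m+1,b,q,d')$.
\end{enumerate}
Both recursive calls satisfy the requirements. As with F1, the test in P1 succeeds exactly when the domain ends up containing no sink.

We now implement P3--P5. To \emph{extend} a skeleton in a set $Y$ means to add every closed vertex $z\in Y$ that is joined to the skeleton through closed vertices of $Y$, with $H(z)=B(z)$. By (G2), no other sink of $Y$ needs to be considered. The \emph{best value} of a probe is the least value of a sink in its skeleton, or $\infty$ if there is none.

\paragraph{Step P3.} Extend the skeleton $\{x_m\}$ in $W[p+1,m]$, with start $x_m$ and $H(x_m)=B(x_m)$. Then $x_m$ is served exactly when the best value is at most $\TT$. If it is not served, compare $\up(B(x_m))$ with $\TT$.

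\paragraph{Step P4.} Put $B_j=B(x_e)\cup D_{e+1}\cup\dots\cup D_j$. Take the skeleton $x_{e+1},\dots,x_j$ with start $x_{e+1}$, $H(x_{e+1})=B_{e+1}$, and $H(x_i)=D_i$ for the other $i$. Extend it in $W[e+1,j]$, and let $\eta(j)$ be the best value.

As long as $x_e,\dots,x_{j-1}$ are open, $B(x_j)=B_j$, and only sinks in $W_j$ can reach $x_j$. So $q$ is the least $j$ with $\eta(j)\le\TT$ or $\up(B_j)>\TT$. It is served if $\eta(q)\le\TT$, and is a sink otherwise. Since $\eta(j)$ is nonincreasing and $\up(B_j)$ is nondecreasing, binary search finds $q$.

\paragraph{Step P5.} For $j>q$, take the skeleton $x_j,\dots,x_{q+1}$ with start $x_j$ and $H(x_i)=D_i$. Extend it in $W[p+1,q]$, and let $\rho(j)$ be the best value. This is nondecreasing in $j$. By (G2) and induction along the path, $\rho(j)\le\TT$ exactly when a sink in $T_{x_q}$ reaches $x_j$. So binary search finds $d'$.

\subsection{Combining the pieces}

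We call this algorithm the \emph{basic test}. A call $\gamma$ makes at most four subcalls, whose domains lie in its own. It also makes $O(\log n)$ comparisons $a\le\TT$. Each number $a$ is computed from known statuses, without using $\TT$, by probes of total size $O(|\gamma|)$. After a subcall returns, its caller uses only its output.

A call is \emph{branching} if it does not return in F1 or P1.

\begin{lemma}\label{lem:count}
The recursion has depth $O(\log n)$. For every $\sigma>0$, the execution of a call $\gamma$ contains $O(\min(k,|\gamma|/\sigma))$ branching calls with size in $(\sigma,2\sigma]$. Consequently, the sizes of all calls in this execution sum to $O(|\gamma|\log k)$.
\end{lemma}

\begin{proof}
We show that a vertex $y$ lies in the domains of only $O(1)$ calls with size in $(\sigma,2\sigma]$.

The \textsc{Forest} calls containing $y$ form a chain. Their sizes at least halve every two steps, because the subtree of a light child is at most half as large as that of its parent.

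Let $t_1,t_2,\dots$ be the subtree sizes of the tops of the heavy paths that meet the path from the root to $y$. Then $t_{i+1}\le t_i/2$. On the $i$th of these paths, the \textsc{Path} calls containing $y$ form a chain of sizes that at least halve at each step. These sizes lie in $[t_{i+1},t_i]$, or in $[1,t_i]$ for the last path. At most two of these ranges meet $(\sigma,2\sigma]$.

This proves the depth bound and the bound $O(|\gamma|/\sigma)$. Every completed branching call contains a declared sink. Every call that is active at an abort contains the last sink declared. There are at most $k+1$ declared sinks, which gives the bound $O(k)$.

Finally, charge each non-branching call to its caller. The sizes then sum to $O(\sum_{j\ge0}\min(k,2^j)\,|\gamma|2^{-j})=O(|\gamma|\log k)$.
\end{proof}

So the basic test executes a call $\gamma$ in $O(|\gamma|\pi\log n\log k)$ time.

\subsection{Amortizing the binary searches}

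The next lemma saves the factor $\log k$. Applied to the initial call, it proves the first part of Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:fast}
Given $\TT$ and the input of a call $\gamma$, we can compute its output, or detect that it aborts, in $O(|\gamma|\pi\log n)$ time.
\end{lemma}

\begin{proof}
We modify P4 and P5.

For P4, use the probe for $\eta(b)$, with $x_b^+$ (if it exists) appended to the skeleton and $H(x_b^+)=\{x_b^+\}$. It gives all the $\eta(j)$, and also $\up(B_b)$. For $e<j<b$, the value of $x_{j+1}$ is $\max(\up(B_j),f(D_{j+1},x_{j+1}))$, and the second term is at most $\TT$ by (G1). So one probe decides every comparison of P4.

For P5 we may \emph{discard} a subtree $T_y$ once $y$ is closed and no sink in $T_y$ reaches any vertex of undetermined status. Later skeletons are not extended into discarded subtrees. This does not change any status.

Assume $q<b$. Take the skeleton $x_b,\dots,x_{q+1}$ with start $x_b$ and $H(x_j)=D_j$, and extend it in all of $W[p+1,b]$. Let $i$ be least such that $W_i$ contains a sink of value at most $\TT$, if there is one. If $i\le q+1$ or $\rho(i-1)\le\TT$, then $x_{q+1},\dots,x_b$ are all served, by induction along the path. We record this and return.

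Otherwise $d'<b$, and either $i$ does not exist or $i>d'$. In this case \emph{no sink in $T_{x_{d'}}$ reaches $x_b$}. Indeed, such a sink would make $x_q,\dots,x_{b-1}$ all closed, by (G2), and so the probe would have found it.

It remains to find $d'$. Let $m_j$ be the size of the probe for $\rho(j)$. After linear-time preparation, that probe can be assembled in $O(m_j)$ time. For $\theta=1,2,4,\dots$, test $\rho(j)\le\TT$ for the largest $j\le b$ with $m_j\le\theta$, if there is one. Stop at the first failure, which occurs because $\rho(b)>\TT$. Let $j'$ be the last index that passed, or $q$ if none did, and test $j'+1$. If this test fails, then $d'=j'$. Otherwise $m_{d'}>\theta/2$, and we find $d'$ by binary search among the indices with $m_j\le\theta$. Then we discard $T_{x_q}$ at once, and we discard $T_{x_{d'}}$ when the current call returns. Both are allowed, by the maximality of $d'$ and the italicized statement.

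Apart from this last binary search, each call now uses probes of total size linear in its own size. By Lemma~\ref{lem:count}, these sizes sum to $O(|\gamma|\log k)$. The binary search uses probes of total size $O(m_{d'}\log n)$. Charge $O(\log n)$ to each vertex of the probe for $\rho(d')$.

Charged vertices in $T_{x_q}$ are discarded immediately. The others are discarded when the call returns. Before that, they can be charged only by a nested call on the same path. The index $q$ of such a call is at least our $d'$, so it discards them immediately. Each vertex is therefore charged at most twice.
\end{proof}

\section{Full problem: cost minimization}\label{sec:full}

Suppose that the output of any call $\gamma$ can be computed in $O(|\gamma|\lambda)$ time, where $\lambda\ge\pi\log n$. We show how to find $\TT^*$ in $O(n\lambda\log n\log^2k)$ time.

We may assume that $0$ is infeasible. We simulate the basic test simultaneously for all $\TT$ in an interval $J=[\lo,\hi)$, which starts as $[0,\infty)$ and shrinks.

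\subsection{Ranks and levels}

Let $\gamma$ be a call that the basic test makes, with the same statuses known beforehand, for all $\TT\in J$. Put $M=4n^2$. For $\TT\in J$, define the \emph{rank} $\psi_\gamma(\TT)$ to be $M$ if the test aborts during $\gamma$. Otherwise let
\[
\psi_\gamma(\TT)=2\sum_{v\in V(\gamma)}\#\{\text{sinks in }T_v\cap V(\gamma)\}+\#\{\text{open vertices in }V(\gamma)\},
\]
which is less than $M$. A rank can be evaluated in $O(|\gamma|\lambda)$ time, by running $\gamma$ on a private copy of its input. That input includes the number of sinks declared so far.

\begin{lemma}\label{lem:rank}
The rank $\psi_\gamma$ is nonincreasing on $J$. If it is constant on a subinterval, then on that subinterval $\gamma$ either always aborts or always has the same output.
\end{lemma}

\begin{proof}
Descendants of the domain that lie outside it have the same statuses throughout $J$. So the number of sinks in the domain equals, up to an additive constant, the sum of $N(v)=\lfloor\kappa(v)/2\rfloor$ over its top vertices. By Lemma~\ref{lem:greedy}, the thresholds at which $\gamma$ aborts therefore form an initial part of $J$.

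On the rest of $J$, the rank differs by a constant from $\sum_{v\in V(\gamma)}\kappa(v)$. Every term is nonincreasing. If the sum is constant, then so is every term, and hence every status.
\end{proof}

Let $K=\lceil\log k\rceil$. Define scales $n=\sigma_h>\sigma_{h-1}>\dots>\sigma_0$ as follows. Starting from $n$, divide by $2$ in each of the first $K$ steps and by $4$ in each later step. Stop at the first value below $1$. The \emph{level} $\ell(\gamma)$ is the least $i$ with $|\gamma|\le\sigma_i$. The initial call has level $h$, and no call has level $0$.

By Lemma~\ref{lem:count}, a run of the basic test has $O(2^{\min(j,K)})$ branching calls of level $h-j$. Hence
\begin{equation}\label{eq:sums}
\sum_{\gamma\text{ branching}}2^{\ell(\gamma)}=O(2^hK),
\qquad
\sum_{j=0}^h2^j\sigma_{h-j}=O(nK).
\end{equation}
The second estimate holds because its terms equal $n$ for $j\le K$ and then decrease geometrically.

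\subsection{Speculative parametric search}

Divide the work of each call $\gamma$, excluding its subcalls, into $O(\log n)$ \emph{moves} of $O(|\gamma|\pi)$ time each. A move contains at most one comparison with $\TT$. It ends at the latest when a subcall starts or $\gamma$ ends. An abort ends all active calls.

A \emph{state} of the search consists of $J$, an execution of the basic test paused between moves, and an integer range $[\alpha_\gamma,\beta_\gamma]$ for each active call. This range is $[0,M]$ when the call starts. We maintain two invariants.
\begin{enumerate}[label=(S\arabic*)]
\item For every $\TT\in J$, the basic test at $\TT$ makes all the calls made so far and passes through the current configuration.
\item $\alpha_\gamma\le\psi_\gamma(\TT)\le\beta_\gamma$ for every active $\gamma$ and every $\TT\in J$.
\end{enumerate}

The following procedure takes a level $i$ and a predicate $\Omega$ on $J$. One should read $\Omega(a)$ as the advice ``search above $a$''.

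\medskip\noindent\textsc{Advance}$(i,\Omega)$:
\begin{enumerate}[label=A\arabic*.]
\item If no active call has level at most $i$, make the next move and return. If this move compares $a$ with $\TT$ and $\lo<a<\hi$, first set $\lo:=a$ if $\Omega(a)$ holds, and $\hi:=a$ otherwise. The comparison $a\le\TT$ then has the same outcome throughout $J$.
\item Let $\gamma$ be the outermost active call of level at most $i$. If $\alpha_\gamma=\beta_\gamma$, evaluate $\gamma$ at $\TT=\lo$, end $\gamma$ with this outcome, and return.
\item Save the state, whose interval is $[\lo,\hi)$. Put $\mu=\lceil(\alpha_\gamma+\beta_\gamma)/2\rceil$, and let $\Omega'(a)$ be the predicate $\psi_\gamma(a)\ge\mu$. Run \textsc{Advance}$(i-1,\Omega')$. If $\gamma$ is still active, run it a second time. Let $[\lo',\hi')$ be the resulting interval.
\item Check the speculation against $\Omega$.
\begin{itemize}[nosep]
\item If $\lo'>\lo$ and $\Omega(\lo')$ fails, restore the saved state and set $\hi:=\lo'$ and $\alpha_\gamma:=\mu$.
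\item Otherwise, if $\hi'<\hi$ and $\Omega(\hi')$ holds, restore the saved state and set $\lo:=\hi'$ and $\beta_\gamma:=\mu-1$.
\item Otherwise keep the new state.
\end{itemize}
\end{enumerate}
The algorithm repeats \textsc{Advance}$(h,\Omega^*)$ until the initial call has ended. Here $\Omega^*(a)$ says that $a$ is infeasible.

\begin{lemma}\label{lem:correct}
\textsc{Advance}$(i,\Omega)$ preserves (S1) and (S2), and keeps $J$ nonempty. Its net effect on each endpoint is either to leave it unchanged, or to raise $\lo$ to a value where $\Omega$ holds, or to lower $\hi$ to a value where $\Omega$ fails.
\end{lemma}

\begin{proof}
We use induction on $i$. Step A1, which is the only possibility for $i=0$, is clear. Step A2 is valid by Lemma~\ref{lem:rank}. In A4, the claims about $J$ follow directly from the tests made.

It remains to check (S2) after a restoration. If $\lo'>\lo$, then $\Omega'(\lo')$ holds by induction, so $\psi_\gamma\ge\mu$ on $[\lo,\lo')$. If $\hi'<\hi$, then $\Omega'(\hi')$ fails, so $\psi_\gamma\le\mu-1$ on $[\hi',\hi)$.
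\end{proof}

Between top-level invocations, $\lo$ is thus infeasible, and $\hi$ is feasible or infinite. At termination, (S1) shows that all of $J$ has the same answer as $\lo$. Hence $\TT^*=\hi$. One more run of the test gives an optimal plan. (If $\hi=\infty$, every plan is optimal.)

\begin{lemma}\label{lem:time}
The search takes $O(n\lambda\log n\log^2k)$ time.
\end{lemma}

\begin{proof}
Attach a \emph{credit} to the state. It starts at zero, and is saved and restored with the state. An invocation of \textsc{Advance}$(i,\cdot)$ adds $2^i$ to the credit in each of these cases:
\begin{enumerate}[label=(\alph*),nosep]
\item it makes a move in A1;
\item it restores the state and halves the range of $\gamma$;
\item it ends $\gamma$ in A2, or keeps in A4 a state in which $\gamma$ has ended.
\end{enumerate}
Every invocation at level $i$ increases the credit by at least $2^i$. Indeed, if none of (a)--(c) applies, then it has kept the results of two invocations at level $i-1$, and we use induction.

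Next we bound the credit of any state. Only events that have not been undone contribute. By (S1), they concern calls of the single run of the basic test at the current value of $\lo$.

A call $\gamma$ has $O(\log n)$ moves, and each earns at most $2^{\ell(\gamma)}$ under (a). It is the subject of $O(\log M)=O(\log n)$ events (b), and of at most one event (c) for each $i$. In (b) and (c), either $\gamma$ is the initial call and $i=h$, or the caller $\gamma'$ of $\gamma$ has level greater than $i$. So every call other than the initial one earns $O(2^{\ell(\gamma')}\log n)$ in total.

A caller is branching and has at most four subcalls. By \eqref{eq:sums}, the credit never exceeds $O(2^hK\log n)$. Hence there are $O(K\log n)$ top-level invocations.

Now consider an invocation at level $i<h$. It takes place within an active call of size at most $\sigma_{i+1}\le4\sigma_i$, and its predicate is a rank test for that call. Apart from recursion, it makes one move or $O(1)$ evaluations of calls of at most that size, and it scans a stack of depth $O(\log n)$. This costs $O(\sigma_i\lambda)$. The same bound holds for $i=h$. States are restored from a log of changes, so restoring costs no more than the work being undone.

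One top-level invocation leads to at most $2^j$ invocations at level $h-j$. By \eqref{eq:sums}, it costs $O(n\lambda K)$. The total is $O(n\lambda K^2\log n)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:oracle}]
For Theorem~\ref{thm:general}, Lemma~\ref{lem:fast} allows $\lambda=\pi\log n$.

For Theorem~\ref{thm:oracle}, use only the basic test. From each probe it needs either one value or the values of at most $k$ sinks. So we may take $\pi=k\,t_{\mathcal A}(n)/n$ and $\lambda=\pi\log n\log k$.
\end{proof}

The factor $k$ in Theorem~\ref{thm:oracle} cannot be avoided with an oracle alone. Attach leaves $s_1,\dots,s_k$ to one end of a path $Q$ with $n-k$ vertices, and fix $I\subseteq\{1,\dots,k\}$. Let $f(U,v)=1$ if $U$ contains some $s_j\ne v$, or if $U\supseteq Q$ and $v=s_i$ with $i\notin I$. Let $f(U,v)=0$ otherwise. This cost is minmax monotone, and $\TT^*=0$ exactly when $I\neq\emptyset$. To confirm that $I=\emptyset$, a deterministic algorithm must make $k$ oracle calls on sets containing $Q$.

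\subsection{Evacuation time with fixed sinks}

\begin{corollary}
Given a set $S$ of $k$ sinks, an optimal evacuation plan with exactly these sinks can be found within the bounds of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Every plan costs at most $\Theta=\sum_e\tau_e+n\sum_vw_v/\min_ec_e$. Change the supply of each $s\in S$ to $(\Theta+1)\max_ec_e$. Plans with sink set $S$ keep their cost, and every other plan now costs more than $\Theta$. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

The $k$-sink problem on trees can be solved in near-linear time for all $k$ and all capacities. Section~\ref{sec:bounded} gives a feasibility test in $O(n\log^3n)$ time. Section~\ref{sec:full} turns it into an optimization algorithm at a further cost factor of $O(\log n\log^2k)$.

We have not determined the best power of the logarithm. Our bound remains above the $O(n\log^2n)$ known for one sink and the $O(n\log^3n)$ known for paths. As in \cite{CG16}, our sinks are vertices. We have not treated the variant of \cite{CG18} in which they may lie inside edges.

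\begin{thebibliography}{99}
\bibitem{BFKKS} R.~Ben Avraham, O.~Filtser, H.~Kaplan, M.~J. Katz and M.~Sharir. The discrete and semicontinuous Fr\'echet distance with shortcuts via approximate distance counting and selection. \emph{ACM Trans. Algorithms} 11(4), 2015.
\bibitem{BGHKK} B.~Bhattacharya, M.~J. Golin, Y.~Higashikawa, T.~Kameda and N.~Katoh. Improved algorithms for computing $k$-sink on dynamic flow path networks. WADS 2017. arXiv:1609.01373.
\bibitem{CH} T.~M. Chan and Z.~Huang. Faster algorithms for reverse shortest path in unit-disk graphs and related geometric optimization problems: improving the shrink-and-bifurcate technique. arXiv:2504.06434, 2025.
\bibitem{CG16} D.~Chen and M.~Golin. Minmax tree facility location and sink evacuation with dynamic confluent flows. arXiv:1607.08041, 2016. Conference version in ISAAC 2016.
\bibitem{CG18} D.~Chen and M.~Golin. Minmax centered $k$-partitioning of trees and applications to sink evacuation with dynamic confluent flows. arXiv:1803.09289, 2018.
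\bibitem{FF} L.~R. Ford and D.~R. Fulkerson. Constructing maximal dynamic flows from static flows. \emph{Oper. Res.} 6:419--433, 1958.
\bibitem{HGK} Y.~Higashikawa, M.~J. Golin and N.~Katoh. Minimax regret sink location problem in dynamic tree networks with uniform capacity. \emph{J. Graph Algorithms Appl.} 18:539--555, 2014.
\bibitem{Li} C.~Li. The Li-Chao tree: algorithm specification and analysis. arXiv:2603.07948, 2026.
\bibitem{MUMF} S.~Mamada, T.~Uno, K.~Makino and S.~Fujishige. An $O(n\log^2n)$ algorithm for the optimal sink location problem in dynamic tree networks. \emph{Discrete Appl. Math.} 154:2387--2401, 2006.
\bibitem{Meg} N.~Megiddo. Combinatorial optimization with rational objective functions. \emph{Math. Oper. Res.} 4:414--424, 1979.
\bibitem{OvL} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. System Sci.} 23:166--204, 1981.
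\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26:362--391, 1983.
\end{thebibliography}

\appendix
\section{A data structure for profiles}

A probe traverses its skeleton depth-first and undoes its updates when it backtracks. We therefore need worst-case bounds for the updates.

\begin{lemma}\label{lem:ds}
Given times $t_1<\dots<t_N$, we can, after $O(N\log N)$ preprocessing, maintain a profile $R$, initially zero, under the following operations. All bounds are worst-case.
\begin{itemize}
\item \textsc{Add}$(A)$ adds a profile with $p\ge1$ breakpoints, all among the $t_j$, in $O(p\log(2N/p)\log N)$ time.
\item \textsc{Cap}$(c)$ replaces $R$ by $\cp_cR$ in $O(1)$ time.
\item \textsc{Value}$(j)$ returns $R(t_j)$ in $O(\log^2N)$ time.
\end{itemize}
After a sequence of caps and of additions with $p_1,p_2,\dots$ breakpoints, the linear pieces of $R$ can be listed in $O(L\log L)$ time, where $L=N+\sum_ip_i\log(2N/p_i)$.
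\end{lemma}

\begin{proof}
The profile is constant up to $t_1$, so we consider only $t\ge t_1$.

\emph{Anchors.} We keep numbers $y_j\le R(t_j)$, initially zero. Call $t_j$ \emph{tight} if $y_j=R(t_j)$. The first invariant is:
\begin{itemize}
\item[(D1)] $t_1$ is tight, and $R$ is convex near every $t>t_1$ that is not a tight $t_j$.
\end{itemize}
Under (D1), the maximum of $R(u)+cu$ on $[t_1,t]$ is attained at $t$ or at a tight point. Hence
\begin{equation}\label{eq:rays}
(\cp_cR)(t)=\max\Bigl(R(t),\ \max_{t_j\le t}\bigl(y_j-c(t-t_j)\bigr)\Bigr).
\end{equation}
We call the function $y_j-c(t-t_j)$ on $t\ge t_j$ the \emph{$c$-ray} of anchor $j$.

A cap preserves (D1) without any change to the anchors. Near a point that was not tight, the new profile is a maximum of convex functions, since a ray that starts there starts strictly below $R$. Near a point that ceases to be tight, the new profile coincides with the ray of an earlier anchor.

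To add $A$, we first raise $y_j$ to $R(t_j)$ at each breakpoint of $A$. We then add $A(t_j)$ to every $y_j$. This also preserves (D1).

\emph{Representation.} Build a balanced binary tree whose leaves are the cells $[t_j,t_{j+1})$, where $t_{N+1}=\infty$. Node $\nu$ covers the union $I_\nu$ of its cells. An internal node stores at most one line. A leaf stores a list of lines, together with their maximum at $t_j$. Any node may also store a \emph{pending capacity} $c_\nu$. It stands for the $c_\nu$-rays of all anchors in $I_\nu$, restricted to $I_\nu$. The second invariant is:
\begin{itemize}
\item[(D2)] $R$ is the upper envelope of all pending rays and all stored lines, each line being restricted to the interval of its node.
\end{itemize}
Initially the root stores the zero line. Of two pending capacities at a node, only the smaller matters. So by \eqref{eq:rays}, \textsc{Cap}$(c)$ merely gives $c$ to the root.

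To \emph{insert} a line at an internal node that already holds one, keep the line that is higher at the boundary between the two children. The other line can be higher in at most one child, and is inserted there. At a leaf the line is appended to the list. This is Li Chao insertion, and it takes $O(\log N)$ time.

\emph{Hull information.} Let $F_\nu(c)=\max_{t_j\in I_\nu}(y_j+ct_j)$ for real $c$. For an internal node, $F_{\rm right}-F_{\rm left}$ is strictly increasing and has one zero. The node stores this \emph{crossing} and the value of $F_\nu$ there. A descent guided by the crossings evaluates $F_\nu(c)$ in $O(\log N)$ time.

A crossing $c^*$ can be recomputed in $O(\log N)$ time from those below it, as in \cite{OvL}. Let $t$ be the boundary between the two children, and put $G_\xi(c)=F_\xi(c)-ct$. This function is decreasing for nodes $\xi$ on the left of $t$, and nondecreasing for those on the right. Starting with the two children, maintain a left node $\xi$ and a right node $\xi'$ whose functions meet at $c^*$. Let $a$ and $a'$ be their crossings.
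\begin{itemize}[nosep]
\item If $G_\xi(a)\le G_{\xi'}(a')$, then $c^*\le\max(a,a')$. Replace a node whose crossing is this maximum by its left child.
\item Otherwise $c^*\ge\min(a,a')$. Replace a node whose crossing is this minimum by its right child.
\end{itemize}
If one node is a leaf, evaluating its function at the crossing of the other decides the step. At two leaves, intersect two lines.

\emph{Linear additions.} Suppose that $g_0+g_1t$ is added to all lines and anchors in a subtree. Then each pending capacity and each crossing in that subtree decreases by $g_1$, and each value stored with a crossing increases by $g_0$. (Pending capacities may become negative, which does no harm.) We record such an addition as a lazy tag, passed to the children in constant time during any descent. A leaf keeps a common offset for its list.

\emph{Pushing.} To \emph{push} an internal node $\nu$, do the following.
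\begin{itemize}[nosep]
\item If it has a pending capacity $c$, insert the line $F_{\rm left}(c)-ct$ at its right child. Give $c$ to both children and remove it from $\nu$.
\item If it has a line, insert that line at both children and remove it from $\nu$.
\end{itemize}
To push a leaf, turn its pending ray into a line of its list. A push preserves (D2), takes $O(\log N)$ time, and creates $O(1)$ lines.

\emph{Operations.} For \textsc{Value}$(j)$, push the nodes from the root down to leaf $j$, and read the maximum stored there.

For \textsc{Add}$(A)$, push from the top all nodes on the paths to the leaves of the $p$ breakpoints. There are $O(p\log(2N/p))$ such nodes. Raise the anchors of these $p$ leaves. No pending ray uses them now, so (D2) is unaffected. The function $A$ is linear on each of these leaves, and on each subtree that hangs off the paths. Add it there as a linear addition. Then recompute the crossings on the paths, bottom-up.

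To list $R$, push all nodes from the top. The leaves then hold $O(L)$ lines in total, and we compute the upper envelope within each cell.
\end{proof}

\section{Proof of Lemma~\ref{lem:probe}}

A \emph{branch} at $z$ is a connected set that does not contain $z$ and is adjacent to it. All its flow moves to $z$.

\begin{lemma}\label{lem:branch}
The profile that arrives at $z$ from a branch of $m$ vertices has at most $2m$ breakpoints. It can be listed in $O(m\log^2m)$ time.
\end{lemma}

\begin{proof}
A ramp has at most two breakpoints. For the first claim it is therefore enough to show that a cap does not increase their number.

The profile $\cp_cR$ differs from $R$ on disjoint bounded open intervals $(u,u')$. On each it has slope $-c$, and it agrees with $R$ at both ends. The slope of $R$ is at least $-c$ just before $u$, and less than $-c$ just after $u$. So $u$ was already a breakpoint. Also, $R$ is not linear on $(u,u')$, so a breakpoint inside this interval disappears. It pays for a possible new one at $u'$.

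For the computation, root the branch at the neighbor of $z$ and take the heavy path of this root. Recursively list the profiles of the light subtrees. Shift them, and the ramps of the path vertices, by their remaining distance to $z$. Their at most $2m$ breakpoints serve as the times in Lemma~\ref{lem:ds}. Now walk up the path. At each vertex, add its ramp and its light profiles, and then cap with the capacity of the next edge. Finally list the result.

Let the $m_i$ be the sizes of the light subtrees, together with a $1$ for each path vertex. For $m\ge2$ we have $\sum_im_i=m$ and $m_i\le m/2$. The work outside the recursion is thus $O(\log m\sum_im_i\log(m/m_i))$. Charge $\log(m/m_i)$ to each vertex counted by $m_i$. Over the recursion, the charges to one vertex telescope to $O(\log m)$. The total time is $O(m\log^2m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Write $\delta$ for distance in the tree. For each $z\in Z$, list the profiles of the branches that form $H(z)\setminus\{z\}$. Their finishing times give $f(H(z),z)$. Shift these profiles, and the ramp of $z$, earlier by $\delta(r,z)$. In these time coordinates, crossing a skeleton edge away from $r$ causes no delay. Apply Lemma~\ref{lem:ds} to the $O(m)$ shifted breakpoints.

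Traverse $Z$ depth-first from $r$, undoing updates on the way back. On entering $z\ne r$ by an edge $e$, perform \textsc{Cap}$(c_e)$. The current profile $R$ then describes the flow that arrives at $z$ through $e$. So the value of $z$ is
\[
\max\bigl(f(H(z),z),\ \delta(r,z)+\fin R\bigr).
\]
The value of $r$ is $f(H(r),r)$. After recording the value of a vertex, add its shifted profiles and ramp.

It remains to maintain $\varphi=\fin R$. An addition replaces $\varphi$ by the larger of the two finishing times. A cap leaves the zero profile unchanged. For $R\neq0$, let $t_j$ be the last grid time with $t_j\le\varphi$. Since $R$ is convex on every cell and $R(\varphi)=0$,
\[
\fin(\cp_cR)=\max_{u\le\varphi}\Bigl(u+\frac{R(u)}c\Bigr)
=\max\Bigl(\varphi,\ t_j+\frac{(\cp_cR)(t_j)}c\Bigr).
\]
So one \textsc{Value} query after the cap suffices. There are $O(m)$ operations, involving $O(m)$ breakpoints in total. The probe therefore takes $O(m\log^2m)$ time.

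If all capacities equal $c$, then \eqref{eq:absorb} removes every cap but the last. A branch $X$ at $s$ then finishes at the time given by the known formula (cf.\ \cite{HGK})
\[
\max_{v\in X,\ w_v>0}\Bigl(\delta(v,s)+\frac1c\sum_{u\in X,\ \delta(u,s)\ge\delta(v,s)}w_u\Bigr).
\]
This gives all the $f(H(z),z)$ by sorting. In the traversal, give $v\in H(z)$ the fixed key $\delta(v,z)-\delta(r,z)$. Keep a balanced tree over the sorted keys. Each node stores the total supply of the currently added vertices in its range, and the above maximum restricted to them, with keys in place of distances. Both quantities are computed from the two children in constant time. Adding or removing a vertex thus takes $O(\log m)$ time, and the probe takes $O(m\log m)$ time.
\end{proof}

\end{document}
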